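\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\bm{w}}
\newcommand{\HH}{\bm{H}}
\newcommand{\PP}{\bm{\Phi}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\title[Short proofs for the 1D dissipative Maxwell model]
{Short proofs of Sobolev relaxation and of the $L^1$ spectral gap
for the 1D dissipative Maxwell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Bagland, Ca\~nizo, Lods and Throm proved that the rescaled 1D
dissipative Boltzmann equation with Maxwell interactions relaxes exponentially
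in Sobolev norms, and that its linearisation has a spectral gap in weighted
$L^1$ spaces. We give elementary proofs of both theorems, for the full range of
rates. The first follows from the observation that averages of steady states
are barriers in Fourier variables, which also removes a decay assumption on the
initial datum. The second follows from a single estimate on the gain operator.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behaviour, in strong norms, of the inelastic
Maxwell model on the line. Its purpose is to give short, self-contained proofs
of the two principal results of \cite{ABCLT}: relaxation in Sobolev spaces
(Theorem 1.4 there) and the weighted $L^1$ spectral gap (Theorem 1.7 there).
Both are inputs to the study of moderately hard potentials in \cite{unique}.
Background on the model can be found in \cite{BC,CT}.

\subsection{The Maxwell model in self-similar variables}
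When colliding particles with velocities $x,y$ both leave with velocity
$\frac{x+y}2$, the velocity distribution rescaled to unit energy obeys
\begin{equation}\label{eq:g}
\partial_tg=-\tfrac14\partial_x(xg)-g+2(g\ast g)(2x),
\qquad \int_\R(1,x,x^2)\,g(t,x)\dd x=(1,0,1).
\end{equation}
As in \cite{ABCLT}, solutions are non-negative and are understood in the weak
sense, with test functions in $\mathcal C^1_b(\R)$. The transform
$\varphi(t,\xi)=\widehat g(t,\xi)=\int_\R g(t,x)e^{-ix\xi}\dd x$ then satisfies
\[
\partial_t\varphi=\tfrac14\xi\partial_\xi\varphi-\varphi+\varphi(t,\xi/2)^2 .
\]
Since $\varphi$, $\partial_\xi\varphi$ and $\partial_\xi^2\varphi$ are bounded
by $1$, this equation shows that $\varphi$ is $\mathcal C^1$ in $(t,\xi)$. The
steady state and its transform are (see \cite{BC})
\[
\HH(x)=\frac{2}{\pi(1+x^2)^2},\qquad \PP(\xi)=(1+|\xi|)e^{-|\xi|}.
\]
Indeed, $\PP-\frac14\xi\PP'=(1+|\xi|/2)^2e^{-|\xi|}=\PP(\xi/2)^2$.

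\subsection{Notations}
Let $\w_a(x)=(1+|x|)^a$. We use the norms
\begin{gather*}
\|h\|_{L^1(\w_a)}=\int_\R|h|\,\w_a\dd x,\qquad
\tn{u}_a=\sup_{\xi\neq0}\frac{|u(\xi)|}{|\xi|^a},\\
\|u\|_{(\ell)}=\Big(\int_\R(1+\xi^2)^\ell|u(\xi)|^2\dd\xi\Big)^{1/2},\qquad
\|h\|_{H^\ell}=\|\widehat h\|_{(\ell)}.
\end{gather*}
For $2<a<3$, let $\Y_a^0$ be the closed subspace of $L^1(\w_a)$ defined by
$\int_\R(1,x,x^2)h\dd x=0$, or equivalently by $\widehat h(\xi)=o(\xi^2)$ as
$\xi\to0$. All rates are expressed through
\[
\sigma_a=1-\frac a4-2^{1-a}.
\]
This strictly concave function of $a$ vanishes at $2$ and $3$, so it is
positive in between.

\subsection{Main results}

\subsubsection{Relaxation for the non-linear problem}

\begin{theo}[\textbf{Relaxation in Sobolev norms}]\label{th:sob}
Let $\ell\ge0$, $2<a<3$ and $0<\sigma<\sigma_a$. Let $g$ solve \eqref{eq:g}
with initial datum $g_0\in H^\ell(\R)\cap L^1(\w_a)$. There is $C>0$ such that,
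for all $t\ge0$,
\begin{equation}\label{eq:sob}
\|g(t)-\HH\|_{H^\ell}\le e^{-\sigma t}
\Big(\|g_0-\HH\|_{H^\ell}+C\,\|g_0-\HH\|_{L^1(\w_a)}\Big).
\end{equation}
If in addition, for some $\beta,c>0$,
\begin{equation}\label{eq:decay}
|\widehat{g_0}(\xi)|\le(1+c^2\xi^2)^{-\beta/2},\qquad \xi\in\R,
\end{equation}
then $C$ can be chosen to depend only on $\sigma,\ell,a,\beta,c$.
\end{theo}

To obtain \cite[Theorem 1.4]{ABCLT}, which assumes \eqref{eq:decay} and
$\frac52<k<3$, take $a=k-\frac12$. Then
$\sigma_a=\frac98-\frac k4-2^{\frac32-k}$ and $\w_a\le\w_k$. The constant is
written $C(\sigma,\ell,k)$ in that statement, and this must be read with
$\beta,c$ fixed. The constant produced in \cite{ABCLT} depends on them, and
Appendix~\ref{app} shows that this cannot be avoided in general.

It has been understood since \cite{CGT} that Sobolev bounds for Maxwell models
follow once $\varphi(t,\xi)$ is known to be small at high frequencies,
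uniformly in time. The difficulty is to prove that smallness. This was done
through the Fisher information in \cite{CCC}, for weak inelasticity in
dimension three, and through a time discretisation in \cite{FPTT}. The proof in
\cite{ABCLT} combines a comparison principle, an evolution family, separate
short-time and long-time estimates, and a bootstrap. It is also noted there
that each dilate $\PP(\lambda\,\cdot)$ is a barrier
\cite[Lemma 3.3 and Proposition 3.4]{ABCLT}, but this applies only to
exponentially decaying $\widehat{g_0}$. We add the remark that, by convexity,
\emph{every average of these dilates is a barrier too}. In particular
\[
\varepsilon+(1-\varepsilon)\,\PP(\kappa\xi)
\]
is one. For any density $g_0$, it lies above $|\widehat{g_0}|$ when $\kappa$ is
small, and this gives the required smallness at once.

\subsubsection{Spectral gap for the linearised problem}
On $\Y_a^0$, the linearisation of \eqref{eq:g} at $\HH$ is
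\[
\LL h=-\tfrac14\partial_x(xh)-h+Kh,\qquad Kh(x)=4(h\ast\HH)(2x),
\]
with domain $\mathscr D(\LL)=\{h\in\Y_a^0\,;\ \partial_x(xh)\in L^1(\w_a)\}$.
We shall see that $K$ is bounded on $L^1(\w_a)$, so this domain consists of all
$h\in\Y_a^0$ for which $\LL h\in L^1(\w_a)$.

\begin{theo}[\textbf{Spectral gap in weighted $L^1$}]\label{th:gap}
For $2<a<3$, the operator $\LL$ is the generator of a $C_0$-semigroup
$(S(t))_{t\ge0}$ on $\Y_a^0$. For every $0<\nu<\sigma_a$ there is a constant
$C(\nu)$, depending only on $\nu$ and $a$, such that
\begin{align}
\|S(t)h\|_{L^1(\w_a)}&\le C(\nu)\,e^{-\nu t}\,\|h\|_{L^1(\w_a)},
&& h\in\Y_a^0,\ t\ge0,\label{eq:gap}\\
\|\LL h\|_{L^1(\w_a)}&\ge\frac{\nu}{C(\nu)}\,\|h\|_{L^1(\w_a)},
&& h\in\mathscr D(\LL).\label{eq:inv}
\end{align}
\end{theo}

This is \cite[Theorem 1.7]{ABCLT}. The proof there follows the shrinkage method
of \cite{GMM,MM,CanT}. It splits $\LL$ into six pieces, using two smooth
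cut-offs and a projection that restores the vanishing moments, estimates them
in five lemmas, and then applies an abstract theorem. We keep the underlying
idea of transferring decay from a Fourier norm, but we cut only the integral
that defines $\|Kh\|_{L^1(\w_a)}$. Neither $h$ nor $K$ is truncated, so there
are no moments to restore and the local part is bounded by Fourier inversion.
The outcome is a two-norm inequality of the kind used by Lasota and Yorke
\cite{LY}, and Gronwall's lemma finishes the proof.

\subsection{Organisation of the paper}
Section~\ref{sec:fourier} proves the classical decay in Fourier norms and
records the form of Gronwall's lemma that we use. Theorem~\ref{th:sob} is
proved in Section~\ref{sec:sob} and Theorem~\ref{th:gap} in
Section~\ref{sec:gap}; these two sections are independent of each other.
Appendix~\ref{app} contains two remarks on \eqref{eq:decay} which the proofs do
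not need.

\section{Exponential decay in Fourier norms}\label{sec:fourier}

Consider the commuting, order-preserving operators
\[
T(t)u(\xi)=e^{-t}u(e^{t/4}\xi)\quad(t\in\R),\qquad Du(\xi)=u(\xi/2).
\]
Integration along characteristics gives, pointwise in $\xi$,
\begin{equation}\label{eq:mild}
\varphi(t)=T(t)\varphi(0)+\int_0^tT(t-s)D\big[\varphi(s)^2\big]\dd s .
\end{equation}
Hence $\psi=\varphi-\PP$ satisfies
\begin{equation}\label{eq:psi}
\psi(t)=T(t)\psi(0)+\int_0^tT(t-s)D\big[m(s)\psi(s)\big]\dd s,
\qquad |m|\le2,
\end{equation}
with $m=\varphi+\PP$. The linearised problem will lead to the same equation
with $m=2\PP$. The following estimate is well known; see \cite{BCG,CT} and
\cite[Theorems 1.3 and 1.6]{ABCLT}.

\begin{lem}\label{lem:fourier}
Let $\psi,m$ be continuous and satisfy \eqref{eq:psi}, with $\psi$ bounded on
$[0,t]\times\R$ for each $t$. Then
\begin{equation}\label{eq:series}
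|\psi(t)|\le\sum_{n\ge0}\frac{(2t)^n}{n!}\,T(t)D^n|\psi(0)| .
\end{equation}
If $\psi(0)=\widehat h$ with $h\in\Y_a^0$ and $2<a<3$, then
\begin{equation}\label{eq:weak}
\tn{\psi(t)}_a\le e^{-\sigma_at}\,\tn{\widehat h}_a
\le e^{-\sigma_at}\,\|h\|_{L^1(\w_a)}.
\end{equation}
\end{lem}

\begin{proof}
The function $v(t)=T(-t)|\psi(t)|$ satisfies
$v(t)\le|\psi(0)|+2\int_0^tDv(s)\dd s$. After $n$ iterations of this
inequality the remainder is at most
$\frac{(2t)^n}{n!}\sup_{[0,t]\times\R}v$, which tends to $0$. This proves
\eqref{eq:series}. The first inequality in \eqref{eq:weak} follows because
$T(t)D^n$ multiplies the function $|\xi|^a$ by $e^{-(1-a/4)t}2^{-na}$. For the
second, the vanishing moments and Taylor's formula give
\[
|\widehat h(\xi)|
=\Big|\int_\R\big(e^{-ix\xi}-1+ix\xi+\tfrac12x^2\xi^2\big)h(x)\dd x\Big|
\le\int_\R\min\big(|x\xi|^2,|x\xi|^3\big)|h(x)|\dd x,
\]
and the minimum is at most $|x\xi|^a$.
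\end{proof}

\begin{lem}[\textbf{Gronwall}]\label{lem:gronwall}
Let $\nu\le\alpha$, $\nu<\gamma$ and $M\ge0$. If $N\ge0$ is measurable, locally
bounded, and satisfies for all $t\geq0$
\[
N(t)\le e^{-\alpha t}N(0)
+\int_0^te^{-\alpha(t-s)}\big((\alpha-\nu)N(s)+Me^{-\gamma s}\big)\dd s,
\]
then $N(t)\le e^{-\nu t}\big(N(0)+\frac{M}{\gamma-\nu}\big)$.
\end{lem}

\begin{proof}
Call the right-hand side of the hypothesis $F(t)$. As $N\le F$, we have
$F'\le-\nu F+Me^{-\gamma t}$ almost everywhere. Multiply by $e^{\nu t}$ and
integrate.
\end{proof}

\section{Regularity estimates -- Proof of Theorem~\ref{th:sob}}\label{sec:sob}

\begin{lem}[\textbf{Averages of steady states are barriers}]\label{lem:barrier}
Let $\rho$ be a probability measure on $[0,\infty)$ and set
$U(\xi)=\int\PP(\lambda\xi)\,\rho(\mathrm d\lambda)$. If $|\varphi(0)|\le U$,
then $|\varphi(t)|\le U$ for all $t\ge0$.
\end{lem}

\begin{proof}
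For every $\lambda\ge0$, the function $\PP(\lambda\,\cdot)$ is a stationary
solution of \eqref{eq:mild}. Average this identity in $\lambda$. Since
$\int\PP(\lambda\xi)^2\rho(\mathrm d\lambda)\ge U(\xi)^2$, we get
\[
U\ge T(t)U+\int_0^tT(t-s)D\big[U^2\big]\dd s .
\]
Let $\omega(t)=\sup_\xi\big(|\varphi(t,\xi)|-U(\xi)\big)_+\in[0,1]$. Both
$|\varphi|$ and $U$ take values in $[0,1]$, so
$|\varphi(s)|^2-U^2\le2\omega(s)$. Taking moduli in \eqref{eq:mild} and
subtracting the inequality for $U$ gives $\omega(t)\le2\int_0^t\omega(s)\dd s$.
Hence $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sob}]
Define $\varepsilon\in(0,1)$ by $3\varepsilon\,2^{\ell+1/2}=\frac98-\sigma$.

\smallskip
\noindent$\bullet$ \textit{High frequencies.}
If \eqref{eq:decay} is assumed, let $\Psi$ be its right-hand side. Otherwise
let $\Psi=|\widehat{g_0}|$. In both cases $\Psi$ is continuous,
$|\varphi(0)|\le\Psi$, and
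\[
\lim_{|\xi|\to\infty}\Psi(\xi)=0,\qquad
\Psi(\xi)<1\ \text{ for }\xi\ne0,\qquad
\lim_{\xi\to0}\frac{1-\Psi(\xi)}{\xi^2}>0 .
\]
In the second case this holds because $g_0$ is a probability density with
$\widehat{g_0}(\xi)=1-\frac12\xi^2+o(\xi^2)$. The set $\{\Psi>\varepsilon\}$ is
therefore bounded, and there is $\kappa>0$ such that
$\Psi(\xi)\le1-\frac12\kappa^2\xi^2$ on it. Moreover
$1-\frac12\xi^2\le\PP(\xi)\le1$, because $\PP'(\xi)=-\xi e^{-|\xi|}$. Thus, on
all of $\R$,
\[
\Psi(\xi)\le\max\{\varepsilon,\PP(\kappa\xi)\}
\le\varepsilon+(1-\varepsilon)\PP(\kappa\xi).
\]
By Lemma~\ref{lem:barrier} with
$\rho=\varepsilon\delta_0+(1-\varepsilon)\delta_\kappa$, the right-hand side
bounds $|\varphi(t,\xi)|$ for all $t$. So there is $R$, depending only on
$\varepsilon$ and $\Psi$, such that $m=\varphi+\PP$ satisfies
\begin{equation}\label{eq:small}
|m(t,\xi)|\le3\varepsilon\qquad\text{for }|\xi|\ge R,\ t\ge0 .
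\end{equation}

\smallskip
\noindent$\bullet$ \textit{The Sobolev estimate.}
A change of variables gives, for $t\ge0$,
\[
\|T(t)u\|_{(\ell)}\le e^{-9t/8}\|u\|_{(\ell)},\qquad
\|Du\|_{(\ell)}\le2^{\ell+1/2}\|u\|_{(\ell)} .
\]
Let $\psi=\varphi-\PP$ and $N(t)=\|\psi(t)\|_{(\ell)}=\|g(t)-\HH\|_{H^\ell}$.
By \eqref{eq:series}, $N(t)\le\exp(2^{\ell+3/2}t)N(0)$, so $N$ is locally
bounded. Since $g_0-\HH\in\Y_a^0$, we may use \eqref{eq:weak} for $|\xi|<R$
and \eqref{eq:small} elsewhere:
\[
|m\psi|(s,\xi)\le3\varepsilon|\psi(s,\xi)|
+2R^a\,\mathbf 1_{\{|\xi|<R\}}\,e^{-\sigma_as}\|g_0-\HH\|_{L^1(\w_a)} .
\]
By the choice of $\varepsilon$, it follows that
\[
\big\|D[m(s)\psi(s)]\big\|_{(\ell)}\le\big(\tfrac98-\sigma\big)N(s)
+C_1e^{-\sigma_as}\|g_0-\HH\|_{L^1(\w_a)},
\]
where $C_1=2^{\ell+3/2}R^a\|\mathbf 1_{(-R,R)}\|_{(\ell)}$. Take norms in
\eqref{eq:psi} and apply Lemma~\ref{lem:gronwall} with
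$(\alpha,\nu,\gamma)=(\frac98,\sigma,\sigma_a)$. This gives \eqref{eq:sob} with
$C=C_1/(\sigma_a-\sigma)$, which depends only on $\sigma,\ell,a$ and $\Psi$.
\end{proof}

\section{Linear analysis -- Proof of Theorem~\ref{th:gap}}\label{sec:gap}

In this section $2<a<3$ and $\|\cdot\|=\|\cdot\|_{L^1(\w_a)}$. The operator $K$
doubles mass and roughly halves large velocities, so it should multiply
weighted tails by $2^{1-a}$. At bounded velocities it is smoothing. The next
lemma expresses both facts.

\begin{lem}[\textbf{Two-norm estimate for the gain operator}]\label{lem:K}
The operator $K$ is bounded on $L^1(\w_a)$. For every $\theta>2^{1-a}$ there is
$C_\theta$, depending only on $\theta$ and $a$, such that
\[
\|Kh\|\le\theta\,\|h\|+C_\theta\,\tn{\widehat h}_a,\qquad h\in\Y_a^0 .
\]
\end{lem}

\begin{proof}
Let $R\ge0$ and $h\in L^1(\w_a)$. We have
\[
\w_a\Big(\frac{x+y}2\Big)\le2^{-a}(2+|x|+|y|)^a
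=2^{-a}\,\w_a(x)\Big(1+\frac{1+|y|}{1+|x|}\Big)^a ,
\]
and $|x+y|\ge2R$ forces $|x|\ge(2R-|y|)_+$. Therefore
\begin{equation}\label{eq:tail}
\int_{|z|\ge R}|Kh|\,\w_a\dd z
\le2\iint_{|x+y|\ge2R}|h(x)|\,\HH(y)\,\w_a\Big(\frac{x+y}2\Big)\dd x\dd y
\le\theta_R\|h\|,
\end{equation}
where
\[
\theta_R=2^{1-a}\int_\R\HH(y)\Big(1+\frac{1+|y|}{1+(2R-|y|)_+}\Big)^a\dd y .
\]
The integrand is at most $\HH(y)(2+|y|)^a$, which is integrable because $a<3$.
Taking $R=0$ shows that $K$ is bounded. By dominated convergence,
$\theta_R\to2^{1-a}$ as $R\to\infty$, so we can fix $R$ with
$\theta_R\le\theta$.

Now let $h\in\Y_a^0$. Since $\widehat{Kh}=2D[\PP\widehat h]$, Fourier inversion
gives
\[
\|Kh\|_{L^\infty}\le\frac2\pi\int_\R\PP\,|\widehat h|\dd\xi
\le\frac2\pi\Big(\int_\R|\xi|^a\PP(\xi)\dd\xi\Big)\tn{\widehat h}_a .
\]
It remains to add
$\int_{|z|<R}|Kh|\,\w_a\dd z\le2R(1+R)^a\|Kh\|_{L^\infty}$ to \eqref{eq:tail}.
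\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
On $L^1(\w_a)$, the operator $h\mapsto-\frac14\partial_x(xh)-h$ with its
maximal domain generates the $C_0$-semigroup of dilations
\[
V(t)h(x)=e^{-5t/4}h(e^{-t/4}x),\qquad \|V(t)h\|\le e^{-(1-a/4)t}\|h\| .
\]
We have $\widehat{V(t)h}=T(t)\widehat h$ and $\widehat{Kh}=2D[\PP\widehat h]$.
So $V(t)$ and $K$ preserve the condition $\widehat h(\xi)=o(\xi^2)$, that is,
they leave $\Y_a^0$ invariant. Adding a bounded operator to a generator yields
a generator with the same domain, and the two semigroups are related by
Duhamel's formula \cite[Section III.1]{EN}. Hence $\LL$ generates a
$C_0$-semigroup on $\Y_a^0$, and
\begin{equation}\label{eq:duhamel}
S(t)h=V(t)h+\int_0^tV(t-s)KS(s)h\dd s .
\end{equation}

The Fourier transform of \eqref{eq:duhamel} is \eqref{eq:psi}, with
$\psi(t)=\widehat{S(t)h}$ and $m=2\PP$. Set $\theta=1-\frac a4-\nu$, which
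exceeds $2^{1-a}$ because $\nu<\sigma_a$. Lemma~\ref{lem:K} and \eqref{eq:weak}
give
\[
\|KS(s)h\|\le\big(1-\tfrac a4-\nu\big)\|S(s)h\|+C_\theta\,e^{-\sigma_as}\|h\| .
\]
Take norms in \eqref{eq:duhamel} and apply Lemma~\ref{lem:gronwall} with
$\alpha=1-\frac a4$ and $\gamma=\sigma_a$. This proves \eqref{eq:gap} with
$C(\nu)=1+C_\theta/(\sigma_a-\nu)$.

Finally, let $h\in\mathscr D(\LL)$. Then $\LL h\in\Y_a^0$ and
$S(t)h-h=\int_0^tS(s)\LL h\dd s$. Letting $t\to\infty$ and using
\eqref{eq:gap}, we obtain $\|h\|\le\frac{C(\nu)}\nu\|\LL h\|$, which is
\eqref{eq:inv}.
\end{proof}

\appendix

\section{Remarks on the decay assumption}\label{app}

\begin{rem}[\textbf{Propagation of \eqref{eq:decay}}]
Lemma~\ref{lem:barrier} also gives the baseline regularity result
\cite[Theorem 3.8]{ABCLT}, without its hypothesis
$\tn{\varphi(0)-\PP}_k<\infty$. Let $\rho$ be the Gamma law with shape $\beta$
and scale $\kappa=c/\sqrt{1+\beta}$. Then $U(\xi)=G(\kappa|\xi|)$, where
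\begin{gather*}
G(z)=\frac{1+(1+\beta)z}{(1+z)^{1+\beta}},\\
-\frac{G'(z)}{G(z)}=\frac{\beta(1+\beta)z}{(1+z)(1+(1+\beta)z)}
\le\frac{\beta(1+\beta)z}{1+(1+\beta)z^2}.
\end{gather*}
Integrating, we find $U(\xi)\ge(1+c^2\xi^2)^{-\beta/2}$. So \eqref{eq:decay}
implies $|\varphi(t)|\le U$ for all $t$. The function
$(G(z)^{-2/\beta}-1)/z^2$ is continuous and positive on $(0,\infty)$, with
positive limits at both ends, so its infimum is positive. Hence
$|\varphi(t,\xi)|\le(1+c_0^2\xi^2)^{-\beta/2}$ for all $t$ and $\xi$, with
$c_0=c_0(\beta,c)>0$.
\end{rem}

\begin{rem}[\textbf{The constant in \eqref{eq:sob}}]
For large $\ell$, no constant independent of $(\beta,c)$ works. For
$0<\eta<1$, let
\[
\widehat{g_0}(\xi)=\tfrac12e^{-\eta^2\xi^2/2}+\tfrac12e^{-(2-\eta^2)\xi^2/2}.
\]
These data are normalised as in \eqref{eq:g}, are bounded in $L^1(\w_3)$, and
satisfy \eqref{eq:decay} with $\beta=1$ and $c=\eta$. The function $\varphi$ is
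real, by \eqref{eq:series} applied to $\varphi-\overline\varphi$. So
\eqref{eq:mild} gives $\varphi(s)\ge T(s)\widehat{g_0}\ge0$. Inserting this
back into \eqref{eq:mild} yields
\[
\varphi(1,\xi)\ge\frac{e-1}{e^2}\,\widehat{g_0}\big(e^{1/4}\xi/2\big)^2
\ge\frac{e-1}{4e^2}\,e^{-q^2\eta^2\xi^2/2},\qquad
q=\frac{e^{1/4}}{\sqrt2}<1 .
\]
As $\eta\to0$, we have $\|g_0\|_{H^\ell}\to\infty$ and
\[
\liminf_{\eta\to0}\frac{\|g(1)\|_{H^\ell}}{\|g_0\|_{H^\ell}}
\ge\frac{e-1}{2e^2}\,q^{-\ell-1/2}.
\]
The right-hand side exceeds $1$ for large $\ell$. If \eqref{eq:sob} held with
$C$ independent of $\eta$, even with $\w_3$ in place of $\w_a$, the left-hand
side would be at most $e^{-\sigma}$.
\end{rem}

\end{document}
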